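# Prime circles of every order, and necklaces with polynomial sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every even $n$ the numbers $1,\dots,n$ can be arranged in a circle so that all adjacent sums are prime. This settles Filz's 1982 conjecture, previously known for sufficiently large $n$ with no explicit threshold. We also prove that every row of Kenney's prime pyramid exists. Next, we prove that for every $k$ and all large $n$ there is a circular arrangement in which all adjacent sums are $k$-th powers, as Berlekamp and Guy predicted. More generally, we determine exactly which integer-valued polynomials have this property.

## 1. Introduction

For $S\subseteq\mathbb N=\{1,2,\dots\}$, let $G_n(S)$ be the graph on $\{1,\dots,n\}$ in which distinct $x,y$ are adjacent when $x+y\in S$. A Hamilton cycle in this graph is called a *necklace*, or a *prime circle* when $S$ is the set $\mathbb P$ of primes.

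### Previous results

Filz [6] conjectured that a prime circle exists for every even $n$. Kenney's prime pyramid problem [11] asks, for each $n$, for a Hamilton path in $G_n(\mathbb P)$ from $1$ to $n$. Both problems appear in Guy's book [9, C1].

Greenfield and Greenfield [8] showed that $G_n(\mathbb P)$ has a perfect matching for even $n$. Chen, Fu and Guo [3] obtained prime circles for infinitely many $n$. The best previous result is due to She [14], who obtained them for all sufficiently large even $n$. That proof uses an ineffective estimate for the primes and gives no explicit threshold.

Berlekamp and Guy [2] record Yoshigahara's question about cubes. They write that it "seems certain" that necklaces exist for all large $n$, both for cubes and "for any other powers or polynomials". They construct individual examples. Gerbicz [7] proved that square necklaces exist for all $n\ge32$. I know of no previous proof for $k$-th powers with any $k\ge3$.

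### New results

**Theorem 1.** For every even $n\ge4$, the graph $G_n(\mathbb P)$ has a Hamilton cycle. For every $n\ge2$, it has a Hamilton path from $1$ to $n$.

The case $n=2$ of Filz's conjecture is trivial, so Theorem 1 settles both problems completely.

**Theorem 2.** Let $f$ be a nonconstant integer-valued polynomial with positive leading coefficient. Put $S=f(\mathbb N)\cap\mathbb N$ and $D=\gcd\{f(x)-f(y):x,y\in\mathbb N\}$. For all sufficiently large $n$:

1. if $D=1$, then $G_n(S)$ is Hamiltonian;
2. if $D=2$ and the values of $f$ are odd, then $G_n(S)$ is Hamiltonian exactly when $n$ is even;
3. in every other case, $G_n(S)$ is disconnected.

The Hamilton cycles can be chosen to use $O_f(1)$ distinct sums.

Case 1 includes the $k$-th powers for every $k$, the triangular numbers and the pentagonal numbers. We do not compute the threshold for $n$ in this theorem.

Theorem 2 comes from a general criterion. Call $T\subseteq\mathbb N$ a *balanced basis* if there is $K_0$ such that every integer $m\ge1$ outside a set of density zero is a sum of $K_0$ elements of $T$, each equal to $m/K_0+o(m)$ as $m\to\infty$.

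For intervals $X,Y$ of positive integers, let $B_T(X,Y)$ be the bipartite graph in which $x\in X$ and $y\in Y$ are adjacent when $x+y\in T$. We regard $X$ and $Y$ as disjoint vertex classes even if the intervals overlap.

**Theorem 3.** Let $T$ be a balanced basis. There is $C=C(T)$ such that the following holds for every $\varepsilon>0$ and all $N\ge N_0(T,\varepsilon)$. If $X,Y\subseteq[1,N]$ are intervals with $|X|=|Y|\ge\varepsilon N$, then any $x\in X$ and $y\in Y$ are the ends of a Hamilton path of $B_T(X,Y)$ that uses at most $C$ distinct sums.

### Method

The strategy has a parallel in Popescu's work on Conway's subprime closure [13]. There, a complete initial segment is repeatedly extended using summands in prescribed intervals, and a pigeonhole argument among many candidates replaces an inaccessible Goldbach-type statement. We prove Theorem 1 by such an extension. The criterion of [3] requires $n$ to be a difference of two primes. We instead attach a block of unprescribed length to an initial segment, and let the pigeonhole principle choose the length.

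Theorem 3 uses two ingredients of [13]: representations by almost equal summands, and the passage from "almost all" to "all" by avoiding two small exceptional sets.

The cycles formed by two reflections, and the associated gcd condition, appear in [2, 3]. The main new combinatorial tools are Lemmas 5 and 6, which join these cycles into one path and control its endpoints.

## 2. Paths through a pair of intervals

Fix $T\subseteq\mathbb N$. A *piece* is a pair $(X,Y)$ of intervals of positive integers with the same cardinality $\ell$, called its *length*. We identify it with the graph $B_T(X,Y)$. Its *centre* is $c=\min X+\max Y$. Thus $Y=c-X$, and
$$|x+y-c|<\ell\qquad(x\in X,\ y\in Y).\tag{1}$$

For $\rho\in\mathbb Z$, the pairs $(x,y)$ with $x+y\equiv\rho\pmod\ell$ form a perfect matching $M_\rho$ between $X$ and $Y$. Call $\rho$ *full* if all these pairs are edges. By (1):

- if $c\in T$, then $c$ is full;
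- if $t,t+\ell\in T$ and $t\le c\le t+\ell$, then $t$ and $t+\ell$ are full.

Call a graph *traversable* if every vertex is the start of a Hamilton path.

The following fact is standard; see [10].

**Lemma 4.** If a set $\Delta$ of integers generates $\mathbb Z/g\mathbb Z$, there are $d_1,\dots,d_{g-1}\in\Delta$ whose $g$ partial sums $0,d_1,d_1+d_2,\dots$ are distinct modulo $g$.

*Proof.* Add generators one at a time. A sequence of steps that runs through a subgroup $H$ also runs through any coset of $H$, from any starting point. If the next generator $d$ has order $j$ modulo $H$, repeat the sequence $j$ times, with a step $d$ between repetitions. ∎

**Lemma 5.** In a piece of length $\ell$ and centre $c$, let $U_1$ be a set of full integers and let $\rho,\rho'\in U_1$. Suppose the distance $w$ from $\rho'-\rho$ to $\ell\mathbb Z$ is positive. Let $U_2\subseteq T\cap[c-w,c+w]$, and suppose
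$$\gcd\bigl(\{\ell\}\cup\{s-\rho:s\in U_1\cup U_2\}\bigr)=1.$$
Then the piece is traversable, using only edges of the matchings $M_s$ with $s\in U_1$ and edges with sum in $U_2$.

*Proof.* By symmetry we may start in $X$. Put $g=\gcd(\ell,\rho'-\rho)$. Following $M_\rho$ and then $M_{\rho'}$ sends $x$ to $x+\rho'-\rho$ modulo $\ell$. Hence these two disjoint matchings form $g$ cycles, with vertex sets
$$Z_r=\{x\in X:x\equiv r\}\cup\{y\in Y:y\equiv\rho-r\},$$
where the congruences and the index $r$ are taken modulo $g$.

Let $x\in Z_r\cap X$ and $s\in U_1\cup U_2$. We claim that we can start at $x$, run through all of $Z_r$, and then step to $Z_{r+s-\rho}\cap X$.

We can finish the run at either neighbour $y,y'$ of $x$ on its cycle. If $s\in U_1$, follow $M_s$ from $y$. Now suppose $s\in U_2$. The elements $z\in Y$ with $s-z\notin X$ form an interval of $|s-c|\le w$ integers. Since $y-y'\equiv\pm(\rho'-\rho)\pmod\ell$, we have $|y-y'|\ge w$. So at least one of $s-y$ and $s-y'$ lies in $X$. This proves the claim.

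The numbers $s-\rho$ generate $\mathbb Z/g\mathbb Z$. By Lemma 4 we can choose successive values of $s$ so that each cycle is visited exactly once. ∎

A *cell* is a piece with centre $t\in T$ and length $a+b$, where
$$0<a\le b,\qquad t+a\in T,\qquad t-b\in T,$$
together with a set $U\subseteq T\cap[t,t+a]$ such that $\gcd\{s-t:s\in U\}=1$.

**Lemma 6.** Every cell $(X,Y)$ is traversable. Moreover, there is an integer $e\in[0,a)$ such that, whenever $[x-a,x+a]\cap\mathbb Z\subseteq X$, the cell has a Hamilton path from $x\in X$ to $t-x-e\in Y$. All these paths use only sums in $U\cup\{t,t+a,t-b\}$.

*Proof.* For traversability, apply Lemma 5 with $U_1=\{t,t+a\}$, $w=a$ and $U_2=U$.

For the second assertion, put $g=\gcd(a,b)$ and take $d_1,\dots,d_{g-1}\in U-t$ from Lemma 4. For $0\le j<g$, let $r_j\in[0,a)$ be the residue of $d_1+\dots+d_j$ modulo $a$, and put $x_j=x+r_j$. Since $g\mid a$, each of the $g$ cycles of $M_t\cup M_{t+a}$ contains exactly one $x_j$.

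Both $x_j$ and $x_j-a$ lie in $X$. The neighbours of $x_j$ on its cycle are therefore $t-x_j$ and $t+a-x_j$. Also, $x_{j+1}-x_j$ equals $d_{j+1}$ or $d_{j+1}-a$. So one of these two neighbours has sum $t+d_{j+1}\in U$ with $x_{j+1}$. Run around the cycle from $x_j$ to that neighbour, and step to $x_{j+1}$.

In the last cycle, finish at $t-x_{g-1}$. The assertion holds with $e=r_{g-1}$, which does not depend on $x$. ∎

## 3. Proof of Theorem 1

### 3.1. Facts about primes

Let $\theta(x)=\sum_{p\le x}\log p$, and let $\theta(x;12,a)$ be the same sum over $p\equiv a\pmod{12}$. We use three explicit estimates.

**(P1)** [1] If $\gcd(a,12)=1$ and $x\ge8\cdot10^9$, then $|\theta(x;12,a)-x/4|<x/(160\log x)$.

**(P2)** [5, Theorem 5.2] If $x\ge3594641$, then $|\theta(x)-x|\le0.2\,x/\log^2x$.

**(P3)** [12, Theorem 2] If $x>0$ and $y>r$, a reduced residue class modulo $r$ contains at most $2y/(\varphi(r)\log(y/r))$ primes of $(x,x+y]$.

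We also use two consequences of the tables of record gaps in [15]. A *lower twin* is a prime $p$ such that $p+2$ is prime.

**(P4)** If $p<p'$ are consecutive primes with $p'-p\ge8$ and $p'-p>p/9$, then $(p,p')=(113,127)$.

By [15, Table 1], the first gap of size at least $8$ starts at $89$. Gaps are at most $8$ for $p<113$ and at most $14$ for $p<523$. Each listed record gap from $523$ onwards is less than a ninth of its starting prime. Beyond the table, (P2) applies.

**(P5)** If $809\le x\le2\cdot10^{10}$, then $[x,1.2x]$ contains a lower twin.

By [15, Table 2], the gap from a lower twin $p<2381$ to the next is at most $150$. Each listed record gap from $2381$ onwards is less than a fifth of its starting prime, and the table extends to $10^{15}$.

**Lemma 7.** Let $u$ be even and $y$ odd. Suppose that $u\ge10$ and $1\le y<4u$, or that $u=6$ and $7\le y\le19$. Then $x+y$ is prime for some even $x\in(u/2,u]$.

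*Proof.* For $u=6$, one of $y+4$ and $y+6$ lies in $\{11,13,17,19,23\}$.

For $u\ge10$, the numbers $x+y$ are $r=\lceil u/4\rceil\ge3$ consecutive odd integers in $[7,5u-1]$. If all are composite, they lie between consecutive primes $p<p'$ with
$$p'-p\ge2r+2\ge u/2+2,\qquad p\le5u-1-2r<9u/2.$$
By (P4), $(p,p')=(113,127)$. The first inequality then gives $u\le24$, and the second gives $p<108$, a contradiction. ∎

### 3.2. Traversable blocks

For positive even integers $u<v$, let $G(u,v]$ be the subgraph of $G_v(\mathbb P)$ induced on $\{u+1,\dots,v\}$.

**Lemma 8.** Put $L=v-u$ and $c=u+v+1$. Let $\mathcal P$ be a nonempty set of primes $s\in[2u+1,c]$ for which $s+L$ is also prime. Put
$$p=\min\mathcal P,\qquad q=\max\mathcal P,\qquad h=\min\{q-p,\ L-(q-p)\}.$$
Suppose $h>0$. Let $s$ range over $\mathcal P$ and over the odd primes in $[c-h,c+h]$. If the gcd of $L$ and all the numbers $s-p$ is $2$, then $G(u,v]$ is traversable.

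*Proof.* Write odd vertices as $2i-1$ and even vertices as $2j$, and take $T=\{(s+1)/2:s\text{ an odd prime}\}$. Then $G(u,v]$ is the piece with $X=Y=(u/2,v/2]$, of length $L/2$ and centre $(c+1)/2$. For $s\in\mathcal P$ we have $s\le c\le s+L$, so $(s+1)/2$ is full. Apply Lemma 5 with $\rho=(p+1)/2$, $\rho'=(q+1)/2$ and $w=h/2$. ∎

In particular, for $L>2$, the graph $G(u,v]$ is traversable if there are $p,q$ with
$$p,\ q,\ p+L,\ q+L\in\mathbb P,\qquad 2u+1\le p<q\le u+v+1,\qquad\gcd(q-p,L)=2.\tag{2}$$

**Proposition 9.** Let $v\ge12$ be even, with $v\ne14$. There is an even $u\in[v/4,v/2]$ such that $G(u,v]$ is traversable. We may take $u=6$ if $v\le20$, and $u\ge10$ otherwise.

*Proof.* We distinguish three ranges.

**Range 1: $v\le1010$.** Take $u=v-L$ from the table below. Each row satisfies (2) and the required bounds on $u$. The inequalities are linear in $v$, so it suffices to check the ends of each range.

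| $v$ | $L$ | $p,\ q$ | $p+L,\ q+L$ |
|---|---|---|---|
| 12 | 6 | 13, 17 | 19, 23 |
| 16 | 10 | 13, 19 | 23, 29 |
| 18 | 12 | 17, 19 | 29, 31 |
| 20 | 14 | 17, 23 | 31, 37 |
| 22–24 | 12 | 29, 31 | 41, 43 |
| 26–30 | 16 | 31, 37 | 47, 53 |
| 32–36 | 18 | 41, 43 | 59, 61 |
| 38–46 | 26 | 41, 47 | 67, 73 |
| 48–58 | 30 | 59, 67 | 89, 97 |
| 60–74 | 42 | 67, 71 | 109, 113 |
| 76–96 | 48 | 101, 103 | 149, 151 |
| 98–128 | 66 | 127, 131 | 193, 197 |
| 130–164 | 90 | 149, 151 | 239, 241 |
| 166–214 | 120 | 191, 193 | 311, 313 |
| 216–290 | 150 | 281, 283 | 431, 433 |
| 292–364 | 210 | 311, 313 | 521, 523 |
| 366–448 | 240 | 419, 421 | 659, 661 |
| 450–596 | 312 | 569, 571 | 881, 883 |
| 598–760 | 432 | 659, 661 | 1091, 1093 |
| 762–1010 | 570 | 881, 883 | 1451, 1453 |

**Range 2: $1012\le v\le10^{10}$.** By (P5), choose a lower twin $P\in[1.6v,1.92v]$. Then $P-3v/4\ge809$ and $1.2(P-3v/4)\le P-v/2$. So (P5) also gives a lower twin $p\in[P-3v/4,\,P-v/2]$.

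Put $L=P-p$, $u=v-L$ and $q=p+2$. Then $u$ is even and $v/4\le u\le v/2$. The inequalities in (2) amount to $2v-L+1\le P\le2v-1$, which holds.

**Range 3: $v>10^{10}$.** Put $\Lambda=\log(2v)$. Then $\Lambda>23.7$ and $v/\Lambda^2>10^7$. Define
$$\mathcal A=\{s\in\mathbb P\cap(v,9v/8]:s\equiv1\ (\mathrm{mod}\ 12)\},$$
$$\mathcal B=\{s\in\mathbb P\cap(13v/8,7v/4]:s\equiv11\ (\mathrm{mod}\ 12)\}.$$
By (P1), each set has at least
$$\frac1\Lambda\Bigl(\frac v{32}-\frac{4v}{160\Lambda}\Bigr)\ge\frac v{34\Lambda}$$
elements. Every difference in $\mathcal B-\mathcal A$ lies in $(v/2,3v/4)$ and is congruent to $10$ modulo $12$. There are at most $v/48+1\le v/47$ such integers. Hence some difference $L$ occurs $R$ times, where
$$R\ge\frac{47v}{1156\Lambda^2}\ge\frac v{25\Lambda^2}+1.$$

Put $u=v-L\in(v/4,v/2)$ and $\mathcal P=\{s\in\mathcal A:s+L\in\mathcal B\}$. Then $|\mathcal P|=R$ and $\mathcal P\subseteq[2u+1,u+v+1]$. In the notation of Lemma 8, $0<q-p<v/8<L/2$. Thus $h=q-p$, and $[c-h,c+h]\subset(v,2v)$.

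Suppose the gcd in Lemma 8 is not $2$. Since $L\equiv10\pmod{12}$, this gcd has a prime factor $r\ge5$. The elements of $\mathcal P$ are then all congruent modulo $12r$, so
$$h\ge12r(R-1)\ge0.48\,\frac{rv}{\Lambda^2}\ge2.4\,\frac v{\Lambda^2}.\tag{3}$$
By (P2) and (3),
$$\theta(c+h)-\theta(c-h)\ge2h-0.8\,\frac v{\Lambda^2}\ge\frac53h.$$

On the other hand, all primes in $[c-h,c+h]$ are congruent to $p$ modulo $r$. This class is reduced because $r\le L<p$. By (3) and $\Lambda>23.7$,
$$2h/r\ge0.48\,e^\Lambda/\Lambda^2\ge e^{2\Lambda/3}.$$
So (P3) gives
$$\theta(c+h)-\theta(c-h)\le\Lambda\cdot\frac{4h}{(r-1)(2\Lambda/3)}\le\frac32h.$$
This is a contradiction. Hence the gcd is $2$, and Lemma 8 applies. ∎

### 3.3. The induction

**Proposition 10.** For every even $v\ge2$ and every even $x\in(v/2,v]$, the graph $G_v(\mathbb P)$ has a Hamilton path with ends $1$ and $x$.

*Proof.* The cases not covered by Proposition 9 are given by the following paths.

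- $v=2$: (1,2).
- $v=4$: (1,2,3,4).
- $v=6$: (1,6,5,2,3,4) and (1,4,3,2,5,6).
- $v=8$: (1,2,5,8,3,4,7,6) and (1,2,3,4,7,6,5,8).
- $v=10$: (1,2,3,4,7,10,9,8,5,6), (1,4,3,2,5,6,7,10,9,8) and (1,2,3,4,7,6,5,8,9,10).
- $v=14$: (1,2,3,4,13,6,5,14,9,10,7,12,11,8), (1,2,3,4,13,6,5,14,9,8,11,12,7,10), (1,2,3,14,5,8,9,4,13,10,7,6,11,12) and (1,2,3,4,13,6,5,8,11,12,7,10,9,14).

For any other $v$, take $u$ from Proposition 9. Since $x>v/2\ge u$, there is a Hamilton path of $G(u,v]$ starting at $x$. It alternates in parity, so it ends at an odd $y$ with $u<y<v\le4u$. By Lemma 7, $y$ is adjacent to an even $x'\in(u/2,u]$. By induction, $G_u(\mathbb P)$ has a Hamilton path from $x'$ to $1$. Concatenate the two paths. ∎

*Proof of Theorem 1.* Let $n\ge4$ be even. There is an even $x\in(n/2,n]$ with $x+1$ prime: use Lemma 7 if $n\ge10$, and take $x=4,6,6$ for $n=4,6,8$. The edge from $x$ to $1$ closes the path of Proposition 10 into a Hamilton cycle.

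For even $n$, Proposition 10 with $x=n$ gives a Hamilton path from $1$ to $n$. For odd $n\ge11$, apply Lemma 7 with $u=n-1$ and $y=n$, and append $n$ to the corresponding path in $G_{n-1}(\mathbb P)$. For $n=3,7,9$, append $n$ to the path ending at $n-1$. For $n=5$, use (1,4,3,2,5). ∎

## 4. Proof of Theorem 3

We first remove the exceptional set, by the device of [13].

**Lemma 11.** Let $T$ be a balanced basis with parameter $K_0$, and fix $J\ge2K_0$. Then every sufficiently large integer $m$ is a sum of $J$ elements of $T$, each equal to $m/J+o(m)$.

*Proof.* Let $E(m)=o(m)$ count the exceptional integers up to $m$. Consider the $2E(m)+1$ candidates $m_1=\lfloor m/2\rfloor+j$ with $0\le j\le2E(m)$. At most $E(m)$ of them are exceptional, and at most $E(m)$ have $m-m_1$ exceptional. Any remaining candidate proves the case $J=2K_0$.

To pass from $J$ to $J+1$, take a summand $t$ from a representation of $\lfloor Jm/(J+1)\rfloor$ by $J$ summands. Then $t=m/(J+1)+o(m)$. Now represent $m-t$ by $J$ summands. ∎

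Fix $K=\max(2K_0,5)$. In the rest of this section $N\to\infty$, and all estimates are uniform for fixed $T$ and $\varepsilon$. Every piece we use has length $\asymp N$. Its centre exceeds its length and is at most $2N$, so the centre is also $\asymp N$. Lemma 11 shows in particular that
$$\text{every real }z\asymp N\text{ is within }o(N)\text{ of an element of }T.\tag{4}$$

We partition pieces in two ways.

**Splitting.** Suppose a piece has centre $c$ and length $a+b$. The lowest $a$ elements of each side form a piece with centre $c-b$. The highest $b$ elements of each side form a piece with centre $c+a$.

**Cutting.** Suppose $(X,Y)$ has centre $c$ and length $\ell$. Fix $J\in\{K,K+1\}$ and $\tau\in(0,1)$. By Lemma 11, write
$$Jc+\lfloor\tau\ell\rfloor=\sum_{i=1}^J(c+a_i),\qquad Jc-\ell+\lfloor\tau\ell\rfloor=\sum_{i=1}^J(c-b_i),$$
where $c+a_i,\ c-b_i\in T$ and
$$a_i=\tau\ell/J+o(N),\qquad b_i=(1-\tau)\ell/J+o(N).$$
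Then $\sum(a_i+b_i)=\ell$. Divide $X$ into consecutive intervals $X_i$ of lengths $a_i+b_i$. The pieces $(X_i,c-X_i)$ partition $(X,Y)$, and all have centre $c$.

Now let $(X,Y)$, $x$ and $y$ be as in Theorem 3, with length $\ell$ and centre $c$.

**Step 1: separating the endpoints.** If $|x+y-c|\ge\ell/4$, keep the piece whole. Otherwise split it with $a=\lfloor\ell/2\rfloor$. In either case each resulting piece, of centre $c'$ and length $\ell'$, satisfies $|x+y-c'|\ge\ell'/4$.

Cut each of these one or two pieces with $J=K$ and $\tau=1/2$. The new pieces have centre $c'$ and length $\ell'/K+o(N)<\ell'/4$. By (1), none contains both $x$ and $y$.

Split each new piece according to its length $a_i+b_i$. We obtain $2K$ or $4K$ pieces whose centres lie in $T$. Call them *main pieces*.

**Step 2: making cells.** Cut each main piece with $J=K+1$ and $\tau=1/(10K)$. Consider a resulting piece, with centre $t\in T$ and length $a+b$. We have $t+a,t-b\in T$, $a\le b$ and $a\asymp N$.

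Put $m=\lfloor K(t+a/2)\rfloor$. Represent both $m$ and $m+1$ by $K$ almost equal elements of $T$, and let $U$ be the set of summands used. Then $|U|\le2K$ and $U\subseteq[t,t+a]$. The gcd of $U-t$ divides both $m-Kt$ and $m+1-Kt$, so it equals $1$. The piece is therefore a cell.

We have now partitioned $(X,Y)$ into at most $4K(K+1)$ cells, with $x$ and $y$ in different cells.

**Step 3: covering all but one main piece.** Reserve a main piece $\Pi$ containing neither $x$ nor $y$. Let $t$ be its centre and $(K+1)\lambda$ its length. Let its cells be $(X_i,Y_i)$ for $0\le i\le K$, with $X_0,\dots,X_K$ in increasing order. Let $\mu_i$ be the midpoint of $X_i$, and let $a_i,e_i$ be the parameters of Lemma 6 for this cell. Then
$$|X_i|=\lambda+o(N),\qquad\mu_i=\mu_0+i\lambda+o(N),\qquad0\le e_i<a_i=\frac\lambda{10K}+o(N).$$

By (4), every vertex of $Y$ has a neighbour within $o(N)$ of the midpoint of the $X$-side of any cell. Start at $x$ and traverse its cell, ending in $Y$. Step into another cell and traverse it, which Lemma 6 allows from any entry vertex. Continue until only $\Pi$ and the cell of $y$ remain. Then step to a vertex $x_0=\mu_0+o(N)$ of $X_0$.

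Separately, traverse the cell of $y$, starting at $y$ and ending at some $x^*\in X$. Since $t-\mu_K$ is the midpoint of $Y_K$, we have $x^*+t-\mu_K-e_K\asymp N$. By (4), there is an integer $x_K=\mu_K+o(N)$ such that
$$x^*+(t-x_K-e_K)\in T.$$
It remains to find a Hamilton path of $\Pi$ from $x_0$ to $t-x_K-e_K$.

**Step 4: reaching the prescribed endpoint.** Put $E=e_0+\dots+e_{K-1}$, so that $0\le E\le\lambda/10+o(N)$. By Lemma 11, write
$$Kt+x_K-x_0-E=s_1+\dots+s_K,\qquad s_i\in T,\quad s_i=t+\lambda-E/K+o(N).\tag{5}$$
Define successively $x_i=x_{i-1}+e_{i-1}+s_i-t$. By (5), the value at $i=K$ is the $x_K$ already chosen. Moreover,
$$|x_i-\mu_i|=\Bigl|e_0+\dots+e_{i-1}-\frac{iE}K\Bigr|+o(N)\le\frac\lambda{10}+o(N).$$
Hence $[x_i-a_i,x_i+a_i]\cap\mathbb Z\subseteq X_i$. By Lemma 6, the $i$-th cell has a Hamilton path from $x_i$ to $t-x_i-e_i$. Consecutive paths join, because
$$(t-x_{i-1}-e_{i-1})+x_i=s_i\in T.$$
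This completes a Hamilton path from $x$ to $y$.

Each cell uses at most $2K+3$ sums, and there is at most one joining edge per cell. So we may take $C=4K(K+1)(2K+4)$. ∎

**Corollary 12.** There is an absolute constant $C$ such that, for all large even $n$, any two vertices of opposite parity in $G_n(\mathbb P)$ are the ends of a Hamilton path using at most $C$ distinct primes.

*Proof.* By Coppola and Laporta [4], in the form used in [13], all $m$ outside a set of density zero satisfy $2m=p+q$ with primes $p,q=m+O(m^{3/4})$. Then $m+1=(p+1)/2+(q+1)/2$. So $\{(p+1)/2:p\text{ an odd prime}\}$ is a balanced basis. Apply Theorem 3 with $X=Y=[1,n/2]$, relabelled as in Lemma 8. ∎

## 5. Proof of Theorem 2

We need Waring's theorem with almost equal summands. For pure powers this goes back to Wright [17]. We include the standard circle-method argument in the form required. Write $\mathrm e(\alpha)=\exp(2\pi i\alpha)$.

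Weyl's inequality [16, Lemma 2.4] states the following. Suppose a real polynomial $\psi$ of degree $k\ge2$ has leading coefficient within $r^{-2}$ of a reduced fraction with denominator $r$. Then, over any $H$ consecutive integers and for any $\delta>0$,
$$\sum_x\mathrm e(\psi(x))\ll_{k,\delta}H^{1+\delta}\bigl(r^{-1}+H^{-1}+rH^{-k}\bigr)^{2^{1-k}}.\tag{6}$$

**Proposition 13.** If $f$ is as in Theorem 2 and $D=1$, then $f(\mathbb N)\cap\mathbb N$ is a balanced basis.

*Proof.* If $f$ is linear, it takes every large integer value. So assume $k=\deg f\ge2$, and put $F=k!$. Then $Ff\in\mathbb Z[x]$, and the leading coefficient of $f$ is $A/F$ for some $A\in\mathbb N$. Modulo $q$, the polynomial $f$ has period $Fq$.

*Choice of $K$.* For $\gcd(a,q)=1$, put
$$\gamma(a/q)=\frac1{Fq}\sum_{x=1}^{Fq}\mathrm e(af(x)/q).$$
The reduced denominator of $aA/(Fq)$ lies between $q/A$ and $Fq$. So (6) gives $\gamma(a/q)\ll_fq^{-2^{-k}}$. For $q>1$ we also have $|\gamma(a/q)|<1$, because $D=1$ implies that $f$ is not constant modulo $q$.

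Put $\sigma=2^{-k}/20$. By dominated convergence, we can fix $K>k/\sigma$, depending only on $f$, such that
$$\sum_{q>1}\ \sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}|\gamma(a/q)|^K\le\frac12.\tag{7}$$

Fix $\eta\in(0,1/2)$. Implied constants may now depend on $f$ and $\eta$. For large $m$, let $z$ be the large positive solution of $f(z)=m/K$, and put
$$I=[(1-\eta)z,(1+\eta)z],\qquad W(\alpha)=\sum_{x\in I\cap\mathbb Z}\mathrm e(\alpha f(x)),\qquad V(\beta)=\int_I\mathrm e(\beta f(x))\,dx.$$
The number of solutions of $f(x_1)+\dots+f(x_K)=m$ in integers $x_i\in I$ is
$$R(m)=\int_0^1W(\alpha)^K\,\mathrm e(-\alpha m)\,d\alpha.$$
Put $Q=z^{1/10}$. The major arcs are the sets $|\alpha-a/q|\le Qz^{-k}$ modulo $1$, for reduced fractions with $q\le Q$. They are disjoint and have total measure $O(Q^3z^{-k})$.

*Minor arcs.* Dirichlet's theorem gives a reduced fraction $b/r$ with
$$r\le z^kQ^{-1/2},\qquad|A\alpha/F-b/r|\le Q^{1/2}/(rz^k).$$
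If $r\le Q^{1/2}$, then $\alpha$ lies on the major arc around $Fb/(Ar)$. Otherwise (6) gives $W(\alpha)\ll z^{1-\sigma}$. Since $K\sigma>k$, the minor arcs contribute $o(z^{K-k})$.

*Major arcs.* Splitting the sum into classes modulo $Fq$ and comparing each with an integral gives
$$W(a/q+\beta)=\gamma(a/q)V(\beta)+O\bigl(q(1+|\beta|z^k)\bigr).$$
The error is $O(Q^2)$, so its total contribution to $R(m)$ is $O(Q^5z^{K-1-k})=o(z^{K-k})$. Integration by parts gives $V(\beta)\ll(|\beta|z^{k-1})^{-1}$. By this and (7), extending the integrals over $\beta$ to $\mathbb R$ costs $O(Q^{1-K}z^{K-k})$. Therefore
$$R(m)=\mathfrak S\,\mathfrak J+o(z^{K-k}),$$
where
$$\mathfrak S=\sum_{q\le Q}\ \sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}\gamma(a/q)^K\,\mathrm e(-am/q),\qquad\mathfrak J=\int_{\mathbb R}V(\beta)^K\,\mathrm e(-\beta m)\,d\beta.$$

By (7), $\operatorname{Re}\mathfrak S\ge1/2$. By Fourier inversion, $\mathfrak J$ is the value at $m$ of the $K$-fold convolution of the function equal to $1/f'(f^{-1}(y))$ on $f(I)$ and zero elsewhere. This function is nonnegative, and it is $\gg z^{1-k}$ on an interval of length $\gg z^k$ centred at $m/K$. Hence
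$$\mathfrak J\gg z^{(1-k)K}z^{k(K-1)}=z^{K-k}.$$

Thus $R(m)>0$ for all $m\ge m_0(f,\eta)$. The summands are $(1+O_f(\eta))\,m/K$. Since $K$ does not depend on $\eta$, letting $\eta\to0$ sufficiently slowly with $m$ proves the proposition. ∎

*Proof of Theorem 2.* All values of $f$ are congruent to some $r$ modulo $D$. The component of a vertex $x$ therefore lies in the classes $x$ and $r-x$ modulo $D$. If $D\ge3$, or if $D=2$ and $r$ is even, the graph is disconnected for $n\ge D$. This proves case 3.

Suppose $D=1$. By Proposition 13, Theorem 3 applies with $T=S$, where $X$ and $Y$ consist of the lowest and the highest $\lfloor n/2\rfloor$ vertices respectively. If $n$ is even, (4) gives an edge $xy$ with $x\in X$ and $y\in Y$. This edge closes a Hamilton path from $x$ to $y$ into a cycle. If $n$ is odd, (4) gives neighbours $x\in X$ and $y\in Y$ of the middle vertex $(n+1)/2$. Close a Hamilton path from $x$ to $y$ through that vertex.

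Finally, suppose $D=2$ and $r$ is odd. The graph is bipartite, so a Hamilton cycle requires $n$ to be even. The polynomial $f_1=(f+1)/2$ is integer-valued, and the differences of its values have gcd $1$. By Proposition 13, $T=f_1(\mathbb N)\cap\mathbb N$ is a balanced basis. For even $n$, writing the vertices as $2i-1$ and $2j$ identifies $G_n(S)$ with $B_T([1,n/2],[1,n/2])$. Apply Theorem 3 to the ends of any edge.

In each case the cycle uses at most $C(T)+2$ distinct sums. ∎
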